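\documentclass[aps,floatfix,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Phases and strengths of the vector resonances in
$e^+e^- \to (\eta, \eta', \eta(1295), \eta(1475))\gamma$
in the Nambu -- Jona-Lasinio model with any number of radial excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitudes of the processes $e^+e^- \to (\eta, \eta', \eta(1295), \eta(1475))\gamma$
are derived in the extended NJL model with an arbitrary number of radial states of the
$\rho$, $\omega$ and $\phi$ mesons. The signs of the $\rho'$, $\omega'$ and $\phi'$
contributions are proved to be fixed by the model, so that no phase has to be taken from
experiment. For $\eta$, $\eta'$ and $\eta(1295)$ they are opposite to the ground-state signs.
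Two-sided bounds are obtained for the resonance residues and, in the narrow-width limit, for
the amplitude between the first two poles. The bounds do not depend on the number of higher
radial states or on their unknown couplings. With no parameter fitted to these processes, the
2023 SND data on $e^+e^-\to\eta\gamma$ at 1.07--2~GeV are described with $\chi^2\approx16$
for 14 points. The $\eta'\gamma$ cross-section comes out about twice the SND upper limits
below 1.6~GeV. The cross-sections for $\eta(1295)\gamma$ and $\eta(1475)\gamma$ are
estimated to be below 1~pb.
\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{AKV}, Ahmadov, Kostunin and Volkov calculated the cross-sections of
$e^+e^-\to P\gamma$, $P=\eta,\eta',\eta(1295),\eta(1475)$, in the extended NJL
model~\cite{VW,VY}. Their result has two limitations. First, the phases of the excited
resonances were considered to be beyond the reach of the model, and the $\rho'$ and
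$\omega'$ terms were multiplied by an empirical factor $e^{i\pi}$. Empirical phase factors
are still discussed in recent applications of the model~\cite{KKpi}. Second, only one radial
excitation was kept, as in the latest works~\cite{VPN}, so the effect of the higher ones
remained unknown.

Since then, the SND collaboration has measured $e^+e^-\to\eta\gamma$ up to
2~GeV~\cite{SND14,SND23} and has set limits on $e^+e^-\to\eta'\gamma$~\cite{SND24}. In the
current descriptions of these reactions the couplings of the excited vector mesons are
fitted~\cite{CKT,RChT,Sherpa}. The dispersive analysis~\cite{Holz} represents these states
by effective poles. Their radiative widths were estimated in a potential quark
model~\cite{CDK}. Alternating signs of successive resonances are a familiar phenomenological
choice~\cite{CD}. In a truncated sum of poles a relative sign can also be enforced by
prescribing the high-energy behavior (see, for instance, the treatment of the $\omega\pi$
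form factor in~\cite{ZHK}), but that argument depends on the truncation. We know of no
determination of the signs in $e^+e^-\to P\gamma$, and no bound on the residues, that
remains valid when further radial states are added.

In this work we obtain both. We extend the vector sector of the model to $N$ radial states
by means of orthogonal polynomial form factors, a device known from quasilocal quark
models~\cite{QQM}. The vector mass matrix then turns out to be tridiagonal, with a definite
pattern of signs. This fixes the sign of the first excited resonance and gives bounds valid
for every $N$. In particular, the amplitude of Ref.~\cite{AKV} has the relative phase $\pi$
for $\eta\gamma$ \emph{before} the factor $e^{i\pi}$ is inserted, and the present data
reject this factor.

We use the same approximations as Ref.~\cite{AKV}: the leading order in $1/N_c$ and the
leading term of the momentum expansion of each quark loop. Within them the signs and bounds
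are exact. All numbers below follow by substitution into the formulas given.

\section{Lagrangian of the extended NJL model with $N$ radial states}

For each family $V=\rho,\omega,\phi$ we introduce $N\ge2$ fields $V_n$:
\begin{equation}
\mathcal L=\bar q\Bigl[i\hat\partial-m+eQ\hat A
+\frac12\sum_V\lambda_V\sum_{n=0}^{N-1}f_n\hat V_n
+i\gamma_5\sum_P\sum_{q=u,s}\lambda_q h_P^q P\Bigr]q
+\sum_{V,n}\frac{V_{n\mu}V_n^\mu}{2G_{V,n}} .
\label{L}
\end{equation}
Here $\lambda_\rho=\mathrm{diag}(1,-1,0)$, $\lambda_\omega=\lambda_u=\mathrm{diag}(1,1,0)$
and $\lambda_\phi=\lambda_s=\mathrm{diag}(0,0,-\sqrt2)$. The quark charge matrix is
$Q=\frac12\sum_Ve_V\lambda_V$ with $e_V=1,\,1/3,\,\sqrt2/3$. The couplings $G_{V,n}$ are
positive and are equal for $\rho$ and $\omega$. The constituent masses and the cut-off are
$m_u=m_d=280$~MeV, $m_s=455$~MeV and $\Lambda=1.03$~GeV~\cite{AKV}. The three families do
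not mix at this order, so we treat one at a time and omit flavor indices where possible.

The form factors depend on the transverse quark momentum $\vec k$. We write them as
functions of $x=m^2+\vec k^{\,2}$. The quark loops are
\begin{equation}
I_j[y]=-iN_c\int\frac{\dd^4k}{(2\pi)^4}\,
\frac{y(x)\,\Theta(\Lambda^2-\vec k^{\,2})}{(m^2-k^2)^j},\qquad N_c=3 .
\end{equation}
Integration over $k_0$ gives
\begin{equation}
I_2[y]=\frac{N_c}{8\pi^2}\int_0^\Lambda\frac{y(x)\,k^2\dd k}{x^{3/2}},\qquad
I_1[y]=2I_2[xy],\qquad I_3[y]=\frac34I_2[y/x].
\label{loops}
\end{equation}
Thus all loops reduce to one average with a positive weight, $\av{y}=I_2[y]/I_2[1]$. We use
$\av{y_1y_2}$ as the scalar product and define
\begin{equation}
x_*=\av{x^{-1}}^{-1},\qquad
\kappa^2=\frac{\av{x^2}}{\av{x}^2}-1,\qquad
\tau^2=x_*^2\av{x^{-2}}-1,\qquad
\nu=\frac{\av{x}-x_*}{\kappa\av{x}} .
\end{equation}
These constants are evaluated in the Appendix and listed in Table~\ref{t1}.

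The form factor $f_n$ is a polynomial of degree $n$ in $x$, with $f_0=1$ and
\begin{equation}
I_1[f_lf_n]=0,\quad\mbox{that is,}\quad \av{xf_lf_n}=0\qquad(l\ne n).
\label{orth}
\end{equation}
For $l=0$ this is the condition of Ref.~\cite{VW}, which keeps the quark condensate
unchanged. The remaining conditions define our extension to $N>2$. For $N=2$ we recover the
model used in~\cite{AKV}, with $f_1=1-d\,\vec k^{\,2}$.

The pseudoscalar sector is left as in~\cite{AKV}. Its vertices are linear in $x$:
\begin{equation}
h(x)=g_1b_1+g_2b_2f_1(x),\qquad
g_1=(4I_2[1]/Z)^{-1/2},\qquad g_2=(4I_2[f_1^2])^{-1/2}.
\end{equation}
We fix $Z$ by $g_1^u=m_u/F_\pi$, $F_\pi=93$~MeV, and use the same $Z$ for the $s$ quark. Then
$g_1^u=3.01$, $g_2^u=4.03$, $g_1^s=3.85$ and $g_2^s=5.74$. The mixing coefficients
$b_{1,2}$~\cite{VY,AKV} are given in Table~\ref{t2}.

We collect the fields of one family into the polynomial $v_\mu(x)=\sum_nf_n(x)V_{n\mu}$.
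The photon enters the quark loops only in the combination $v_\mu+a_\mu$, where
$a_\mu=e\,e_VA_\mu$. For transverse fields with squared momentum $s$, the two-point loop and
the last term of (\ref{L}) give
\begin{equation}
\mathcal L_2=\frac1{2g^2}\Bigl[\av{v\,Hv}-s\av{(v+a)^2}\Bigr],\qquad
g^2=\frac{3}{2I_2[1]} .
\label{L2}
\end{equation}
By (\ref{orth}), $V_n=\av{xf_nv}/\av{xf_n^2}$. The mass matrix $H$ is therefore the positive
symmetric operator on polynomials of degree less than $N$ defined by
\begin{equation}
\av{v\,Hv}=\sum_{n=0}^{N-1}\frac{g^2}{G_n}\,\frac{\av{xf_nv}^2}{\av{xf_n^2}^2}.
\label{H}
\end{equation}
Its orthonormal eigenvectors $\psi_k$ describe the physical mesons $V,V',\dots$ with
masses $m_0,m_1,\dots$ in increasing order. The photon couples to them through
$C_k=\av{\psi_k}$. We require $m_0$ and $m_1$ to equal the measured masses, 775.3 and
1465~MeV for $\rho$, and 1019.5 and 1680~MeV for $\phi$~\cite{PDG}. The other $N-2$
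parameters of each family are left free.

\begin{table}[h]
\caption{Constants of the vector sector ($\av{x}$, $x_*$ and $M_\pm^2$ in GeV$^2$).}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
 & $\av{x}$ & $x_*$ & $\kappa$ & $\tau^2$ & $\nu$ & $M_-^2$ & $M_+^2$ & $\xi_c$\\
$u$ & 0.4489 & 0.2745 & 0.6507 & 0.545 & 0.597 & 0.807 & 1.123 & 1.523\\
$s$ & 0.6535 & 0.5202 & 0.4506 & 0.251 & 0.453 & 1.234 & 1.976 & 1.293\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Amplitudes and cross-sections of the processes}

\subsection{Amplitude and sum rules}

The cross-section and the two-photon width are expressed through the transition form factor:
\begin{equation}
\sigma(s)=\frac{2\pi^2\alpha^3}{3}\Bigl(1-\frac{m_P^2}{s}\Bigr)^3|F_P(s)|^2,\qquad
\Gamma_{P\to\gamma\gamma}=\frac{\pi\alpha^2m_P^3}{4}F_P^2(0).
\label{sigma}
\end{equation}
The contact diagram contributes $\sum_Vc_V\frac83mI_3[h]$ to $F_P$, with the flavor weights
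\begin{equation}
c_V=\frac32e_V\,\mathrm{tr}(\lambda_qQ\lambda_V)=\frac32,\ \frac16,\ -\frac{\sqrt2}{3}
\qquad(V=\rho,\omega,\phi).
\end{equation}
If the virtual photon vertex is replaced by a function $y(x)$, then by (\ref{loops}) the
triangle becomes $\frac83mI_3[hy]=K\av{uy}$, where
\begin{equation}
K=\frac{2mI_2[1]\,h(0)}{x_*},\qquad
u(x)=\frac{x_*h(x)}{x\,h(0)}=\xi-1+\frac{x_*}{x},\qquad
\xi=\frac{h(x_*)}{h(0)} .
\label{u}
\end{equation}
Here $h(0)$ is the value of the linear function $h$ at $x=0$. It is nonzero for all four
mesons. Note that $\av{u}=\xi$ and $\av{u^2}=\xi^2+\tau^2$.

The field equation following from (\ref{L2}) is $(H-s)v=sa$, whence $v+a=H(H-s)^{-1}a$. The
real photon does not convert into mesons, because $v=0$ at $s=0$. The sum of the contact
diagram and all exchange diagrams is thus
\begin{equation}
F_P(s)=\sum_Vc_VK_V\Phi_V(s),\qquad
\Phi(s)=\av{u\,H(H-s)^{-1}1}=\sum_{k=0}^{N-1}\frac{r_km_k^2}{m_k^2-s},\qquad
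r_k=C_k\av{u\psi_k}.
\label{F}
\end{equation}
The residues $r_k$ are real and do not change under $\psi_k\to-\psi_k$. Hence no phase is
left to be chosen.

Only the term $n=0$ of (\ref{H}) acts on the constant function, so that
\begin{equation}
H1=M^2x/\av{x},\qquad M^2=g^2/G_0 .
\label{H1}
\end{equation}
Expanding $1$ and $H1$ in the $\psi_k$, we find for every $N\geq 2$
\begin{eqnarray}
&&\sum_kC_k^2=1,\qquad \sum_kC_k^2m_k^2=M^2,\qquad \sum_kC_k^2m_k^4=(1+\kappa^2)M^4,
\label{SC}\\
&&\sum_kr_k=\xi,\qquad \sum_kr_km_k^2=M^2\frac{x_*\av{h}}{\av{x}h(0)} .
\label{Sr}
\end{eqnarray}
The last sum is the coefficient of $-1/s$ in $\Phi$ at large $s$. It is proportional to
$I_2[h]$, the loop that determines the weak decay constant of $P$. A similar relation for two
equally virtual photons was found from the Dyson--Schwinger equations in~\cite{Holl}.

The sum rules (\ref{SC}) restrict $M^2$. No state lies between $m_0$ and $m_1$, so
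\begin{equation}
(1+\kappa^2)M^4-(m_0^2+m_1^2)M^2+m_0^2m_1^2
=\sum_{k\ge2}C_k^2(m_k^2-m_0^2)(m_k^2-m_1^2)\ge0 .
\label{quad}
\end{equation}
Therefore $M^2\le M_-^2$ or $M^2\ge M_+^2$, where $M_\pm^2$ are the roots of the left-hand
side (Table~\ref{t1}). Let
\begin{equation}
\delta=M^2-m_0^2=\sum_{k\ge1}C_k^2(m_k^2-m_0^2).
\label{delta}
\end{equation}
The Cauchy--Schwarz inequality gives $\delta^2\le(1-C_0^2)(\delta^2+\kappa^2M^4)$, or
\begin{equation}
C_0^2\le\frac{\kappa^2}{\kappa^2+(1-m_0^2/M^2)^2}.
\end{equation}
For $M^2\ge M_+^2$ this means $C_0^2<0.67$ for $\rho$ and $C_0^2<0.48$ for $\phi$. We assume
that the photon couples mainly to the ground state, $C_0^2>3/4$. The parameters
of~\cite{AKV} correspond to $C_0^2\approx0.9$. The leptonic widths also favor a large
$C_0$: the model gives $4.6\,C_0^2$ and $0.8\,C_0^2$~keV for $\rho$ and $\phi$, against the
measured 7.0 and 1.3~keV. Under this assumption
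\begin{equation}
M^2\le M_-^2<m_1^2 .
\label{branch}
\end{equation}

\subsection{Phases and bounds}

Define
\begin{equation}
\xi_c=\nu\,\frac{m_1^2-M_-^2}{\kappa M_-^2},\qquad
R=\frac12\Bigl(\sqrt{\xi^2+\tau^2}-\xi\Bigr).
\end{equation}
Neither quantity depends on $N$ or on the free couplings. Our main result is the following.

\emph{Let $\xi<\xi_c$. For every $N\ge2$ and all positive couplings $G_n$ that reproduce
$m_0$ and $m_1$ with $C_0^2>3/4$, the residues obey}
\begin{equation}
-R\le r_1\le-(\xi_c-\xi)C_1^2<0,\qquad
\xi<r_0\le\xi+R,\qquad \sum_{k\ge1}|r_k|<2R ,
\label{main1}
\end{equation}
\emph{and for $m_0^2<s<m_1^2$ the amplitude obeys}
\begin{equation}
\Phi(s)=\frac{\xi m_0^2+sW(s)}{m_0^2-s},\qquad
0<W(s)\le R\,\frac{m_1^2-m_0^2}{m_1^2-s}.
\label{main2}
\end{equation}

Since $\xi_c>1$, the condition $\xi<\xi_c$ holds whenever $h(x)/h(0)$ is constant or
decreasing, with or without a node. This covers all eight vertices of Table~\ref{t2}, and the
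precise values of the mixing coefficients are not needed. The proof has four steps.

\emph{1. Signs in the mass matrix.}
Let $p_n$ be the polynomials orthonormal with respect to $\av{\cdot}$. The zeros of $p_n$ and
of $f_n$ lie in the interval $(m^2,m^2+\Lambda^2)$. We may thus choose $p_n(0)>0$ and
$f_n(0)>0$, and then both leading coefficients have the sign $(-1)^n$. In particular,
$p_0=1$ and $p_1=(\av{x}-x)/(\kappa\av{x})$.

By (\ref{orth}), $xf_n$ is orthogonal to all polynomials of degree less than $n$. Hence
\begin{equation}
xf_n=\alpha_np_n-\beta_np_{n+1},
\end{equation}
which is Christoffel's formula~\cite{Szego}. The leading coefficients give $\beta_n>0$, and
the value at $x=0$ then gives $\alpha_n>0$. In the components $v_n=\av{p_nv}$, with $v_N=0$,
the form (\ref{H}) is a sum of the squares $(\alpha_nv_n-\beta_nv_{n+1})^2$ with positive
weights. So $H$ is tridiagonal in this basis. Together with (\ref{H1}) we have
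\begin{equation}
H_{n,n+1}<0,\qquad H_{00}=M^2,\qquad H_{01}=-\kappa M^2 .
\label{Jac}
\end{equation}
An eigenvector of such a matrix is determined recursively by its zeroth component.
Consequently the masses are distinct and all $C_k\ne0$.

\emph{2. Signs in the triangle.}
For $n\ge1$ the polynomial $[p_n(x)-p_n(0)]/x$ is orthogonal to $p_n$. Therefore
\begin{equation}
u_n\equiv\av{p_nu}=x_*\av{p_n/x}=x_*\frac{\av{p_n^2/x}}{p_n(0)}>0\qquad(n\ge1).
\label{un}
\end{equation}
Explicitly, $u_0=\xi$ and $u_1=\nu$.

\emph{3. The lower bound.}
For real $s<m_1^2$ introduce the polynomial
\begin{equation}
w=\sum_{k\ge1}\frac{m_k^2-m_0^2}{m_k^2-s}\,C_k\psi_k,\qquad
W(s)=-\av{uw}=-\sum_{k\ge1}r_k\frac{m_k^2-m_0^2}{m_k^2-s}.
\label{w}
\end{equation}
Multiplying (\ref{F}) by $m_0^2-s$ and using $\sum r_k=\xi$ gives the representation of
$\Phi$ in (\ref{main2}). From (\ref{w}) and (\ref{Jac}),
\begin{equation}
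(H-s)w=(H-m_0^2)1=\delta\,p_0-\kappa M^2p_1 .
\label{weq}
\end{equation}
We now determine the signs of the components $w_n=\av{p_nw}$. By (\ref{delta}),
\begin{equation}
0<w_0=\sum_{k\ge1}C_k^2\frac{m_k^2-m_0^2}{m_k^2-s}\le\frac{\delta}{m_1^2-s}.
\label{w0}
\end{equation}
The zeroth row of (\ref{weq}) reads $(M^2-s)w_0-\kappa M^2w_1=\delta$. With (\ref{w0}) and
(\ref{branch}) it yields
\begin{equation}
-w_1\ge\frac{m_1^2-M^2}{\kappa M^2}\,w_0\ge\frac{\xi_c}{\nu}\,w_0>0 .
\label{w1}
\end{equation}

For $N>2$ let $\tilde H$ be the block of $H$ with indices $n\ge2$. Let $\mu^2$ be its lowest
eigenvalue and $\chi$ the corresponding eigenvector. Since $H$ is tridiagonal,
$\av{p_0H\chi}=0$. On the plane spanned by $p_0$ and $\chi$ the form $H$ thus has the
eigenvalues $M^2$ and $\mu^2$. The min-max principle gives $m_1^2\le\max(M^2,\mu^2)$, and
$M^2<m_1^2$ implies $\mu^2\ge m_1^2$. Hence $\tilde H-s$ is positive definite.

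Write $\tilde H-s=\ell(1-B)$, where $\ell$ is its largest eigenvalue. By (\ref{Jac}) the
entries of $B$ are nonnegative, and its spectrum lies in $[0,1)$. Therefore all entries of
$(\tilde H-s)^{-1}=\ell^{-1}\sum_jB^j$ are nonnegative. The rows $n\ge2$ of (\ref{weq}) then
give
\begin{equation}
w_n=[(\tilde H-s)^{-1}]_{n2}\,|H_{21}|\,w_1\le0\qquad(n\ge2).
\label{wn}
\end{equation}
Combining (\ref{un}), (\ref{w1}) and (\ref{wn}), we obtain
\begin{equation}
W(s)=-\xi w_0-\nu w_1-\sum_{n\ge2}u_nw_n\ge(\xi_c-\xi)\,w_0>0 .
\label{Wlow}
\end{equation}
At $s=m_0^2$ this says that $r_0-\xi=W(m_0^2)>0$. Multiplying (\ref{Wlow}) by $m_1^2-s$ and
letting $s\to m_1^2$, we get $-r_1\ge(\xi_c-\xi)C_1^2$.

\emph{4. The upper bound.}
The Cauchy--Schwarz and Bessel inequalities give
\begin{equation}
\sum_k|r_k|\le\Bigl(\sum_kC_k^2\Bigr)^{1/2}\Bigl(\sum_k\av{u\psi_k}^2\Bigr)^{1/2}
\le\sqrt{\xi^2+\tau^2}.
\end{equation}
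Subtracting $\sum r_k=\xi$, we see that the moduli of the negative residues add up to at most
$R$. Hence $r_1\ge-R$ and $r_0\le\xi+R$. Since $\sum_{k\ge1}r_k=\xi-r_0<0$, the positive
residues with $k\ge1$ add up to less than $R$. This completes (\ref{main1}). Finally, for
$m_0^2<s<m_1^2$ the positive ratio $(m_k^2-m_0^2)/(m_k^2-s)$ is largest at $k=1$. Then
(\ref{w}) gives the upper bound in (\ref{main2}), and the proof is complete.

For $\eta$, $\eta'$ and $\eta(1295)$ we have $\xi>0$, so $r_0>0>r_1$. The relative phase of
$V'$ and $V$ is therefore $\pi$ in all three families and for every $N$. For $\eta(1475)$ we
have $\xi<0$, and the $V'$ residue has the sign of the contact term of its family.

For $N=2$ the right-hand side of (\ref{quad}) vanishes, so $M=M_-$, and (\ref{w0}) and
(\ref{w1}) are saturated. Thus
\begin{equation}
r_1=-(\xi_c-\xi)C_1^2,\qquad r_0=\xi-r_1,\qquad
C_1^2=\frac{M_-^2-m_0^2}{m_1^2-m_0^2}=0.133\ (u),\quad 0.109\ (s).
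\label{N2}
\end{equation}
These values are compared with $R$ in Table~\ref{t2}. Higher radial states, however many,
cannot increase $|r_1|$ by more than a factor of about 1.6 for the first three mesons, or about
2.3 for $\eta(1475)$. For $\eta$ they cannot shift the ground-state residues by more than
about 8\%.

\begin{table}[h]
\caption{Mixing coefficients, residues for $N=2$, and the bound $R$ for all $N$. The weight is
$c=c_\rho+c_\omega$ in the $u$ rows and $c=c_\phi$ in the $s$ rows. The overall signs of the
$\eta'$ and $\eta(1295)$ fields are reversed relative to~\cite{AKV}, so that $F_P(0)>0$.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{lcrrrrrrr}
$P$ & $q$ & $b_1$ & $b_2$ & $cK$, GeV$^{-1}$ & $\xi$ & $r_0$ & $r_1$ & $R$\\
\hline
$\eta$       & $u$ & $0.71$  & $0.11$  & $0.3581$  & $0.918$  & $0.999$  & $-0.081$ & $0.130$\\
             & $s$ & $0.62$  & $0.06$  & $-0.0574$ & $0.892$  & $0.935$  & $-0.044$ & $0.066$\\
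$\eta'$      & $u$ & $0.32$  & $0.48$  & $0.4292$  & $0.701$  & $0.811$  & $-0.110$ & $0.159$\\
             & $s$ & $-0.56$ & $-0.30$ & $0.0903$  & $0.656$  & $0.725$  & $-0.070$ & $0.085$\\
$\eta(1295)$ & $u$ & $-0.62$ & $0.87$  & $0.2884$  & $0.194$  & $0.371$  & $-0.177$ & $0.285$\\
             & $s$ & $-0.19$ & $0.66$  & $-0.0887$ & $0.229$  & $0.345$  & $-0.116$ & $0.161$\\
$\eta(1475)$ & $u$ & $0.56$  & $-0.54$ & $-0.1076$ & $-0.342$ & $-0.093$ & $-0.248$ & $0.578$\\
             & $s$ & $-0.67$ & $0.82$  & $-0.0766$ & $-0.109$ & $0.044$  & $-0.153$ & $0.311$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Comparison with experiment and predictions}

The two-photon couplings do not depend on $N$. They are $F_\eta(0)=0.278$ and
$F_{\eta'}(0)=0.360$~GeV$^{-1}$ (see also~\cite{AV}), while the measured values are
$0.274(5)$ and $0.344(6)$~GeV$^{-1}$~\cite{Holz}. The ground-state residues can be tested by
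means of
\begin{equation}
(c_VK_Vr_0)^2=\frac{9\,\Gamma_{V\to e^+e^-}\Gamma_{V\to\eta\gamma}}{4\pi\alpha^3m_Vk_\gamma^3},
\qquad k_\gamma=\frac{m_V^2-m_\eta^2}{2m_V}.
\end{equation}
For $\rho,\omega,\phi$ the widths~\cite{PDG} give $|c_VK_Vr_0|\approx0.32$, $0.026$ and
$0.052$~GeV$^{-1}$. Table~\ref{t2} gives $0.32$, $0.036$ and $0.054$~GeV$^{-1}$. The constant
$g$ cancels in these products. The two widths separately are reproduced less well.

Resonance widths are of higher order in $1/N_c$. We include them in the usual approximate
way, replacing each denominator in (\ref{F}) by $m_k^2-s-i\sqrt s\,\Gamma_k$. The widths are
149, 8.7 and 4.25~MeV for $\rho,\omega,\phi$, and 400, 290 and 150~MeV for
$\rho',\omega',\phi'$. In the $\omega$ and $\omega'$ terms we use the masses 782.7 and
1410~MeV~\cite{PDG}. Mixing through common decay channels is neglected.

A single resonance contributes $|F_P|=|c_VK_Vr_k|\,m_k/\Gamma_k$ at its peak. From
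(\ref{N2}) and (\ref{main1}) we find the peak cross-sections
\begin{equation}
\sigma_{\rho'\to\eta\gamma}=5.7\ \mathrm{pb},\quad
\sigma_{\phi'\to\eta\gamma}=0.6\ \mathrm{pb}\quad(N=2);\qquad
\sigma_{\rho'\to\eta\gamma}\le15\ \mathrm{pb},\quad
\sigma_{\phi'\to\eta\gamma}\le1.3\ \mathrm{pb}\quad(\mbox{any }N).
\label{peaks}
\end{equation}
The first SND values, $57\pm10\pm7$ and $52\pm17\pm15$~pb~\cite{SND14}, were far above these
bounds. They have been superseded by $16^{+15}_{-10}\pm2$ and
$14^{+14}_{-10}\pm2$~pb~\cite{SND23}, which are compatible with the bounds within 1.3
standard deviations. The SND resonances are effective ones and also absorb the neighboring
states.

The $\eta\gamma$ cross-section for $N=2$ is compared with the data in Table~\ref{t3}. As an
example, at $\sqrt s=1.46$~GeV the $(\rho,\omega)$, $(\rho',\omega')$, $\phi$ and $\phi'$
terms of $F_\eta$ are $-0.138+0.018i$, $0.002-0.108i$, $0.051$ and $0.009+0.003i$~GeV$^{-1}$.
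The prefactor in (\ref{sigma}) is $995.6$~pb\,GeV$^2$, and the result is 8.5~pb.

Taking at each point the error on the side of the prediction, we get $\chi^2\approx16$ for
14 points. Half of it comes from the interval around 1.26~GeV. The drop of the cross-section
above 1.6~GeV is reproduced. The last column shows the effect of the factor $e^{i\pi}$ on the
$\rho'$ and $\omega'$ exchange terms (see the Appendix). With this factor the last two points
alone contribute more than 180 to $\chi^2$. For comparison, SND obtains $\chi^2=4.7$ with
four fitted parameters, and $11.4$ with the measured ground-state couplings
only~\cite{SND23}. So the data reject the extra factor, but do not yet establish the excited
resonances.

\begin{table}[h]
\caption{The $e^+e^-\to\eta\gamma$ cross-section (in pb). The data~\cite{SND23} are shown with
statistical errors. From 1.26~GeV on they are averages over intervals, and the model is
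evaluated at the rounded centers.}
\label{t3}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\sqrt s$, GeV & SND & This work, $N=2$ & With the factor $e^{i\pi}$\\
\hline
1.075 & $18^{+63}_{-18}$    & 3.0  & 9\\
1.100 & $18^{+21}_{-17}$    & 2.3  & 4\\
1.125 & $9^{+23}_{-9}$      & 6.2  & 5\\
1.150 & $0^{+10}$           & 9.5  & 7\\
1.175 & $20^{+19}_{-12}$    & 11.8 & 8\\
1.200 & $13^{+10}_{-7}$     & 13.3 & 9\\
1.26  & $4^{+4}_{-3}$       & 15.1 & 10\\
1.36  & $12^{+9}_{-6}$      & 14.1 & 14\\
1.46  & $21^{+10}_{-8}$     & 8.5  & 22\\
1.56  & $11^{+9}_{-7}$      & 2.7  & 24\\
1.66  & $0^{+6}$            & 0.2  & 24\\
1.76  & $0^{+1.5}$          & 0.7  & 24\\
1.86  & $0.7^{+1.6}_{-0.7}$ & 0.6  & 19\\
1.96  & $1.9^{+1.8}_{-1.3}$ & 0.4  & 16\\
\end{tabular}
\end{ruledtabular}
\end{table}

The other three cross-sections are given in Table~\ref{t4}. The SND limits on $\eta'\gamma$
at 90\% CL are 5.8, 7.5, 13.1 and 8.6~pb in the intervals 1.075--1.38, 1.4--1.594, 1.6--1.78
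and 1.8--2.0~GeV~\cite{SND24}. The $N=2$ result satisfies the last two limits and exceeds
the first two by a factor of about two.

The bound (\ref{main2}) shows how much higher vector states could reduce this excess. For
$\eta'$ all $c_VK_V$ and $\xi_V$ are positive, so the three families add constructively
between the $\phi$ and $\rho'$ poles. In the narrow-width limit, for every $N$,
\begin{equation}
|F_{\eta'}(s)|>\Bigl(\frac{0.301\,m_\rho^2}{s-m_\rho^2}
+\frac{0.059\,m_\phi^2}{s-m_\phi^2}\Bigr)\ \mathrm{GeV}^{-1},\qquad
m_\phi^2<s<m_{\rho'}^2 .
\label{etap}
\end{equation}
This gives $\sigma>6$~pb at 1.10--1.36~GeV, whereas the measured average in the first interval
is $2.3^{+3.1}_{-2.6}$~pb. Thus additional radial vector states can at best bring the model to
the edge of the allowed region. The likely source of the excess is the $\eta'$ vertex, which
is known to overestimate the $\eta'\to\rho\gamma$ width~\cite{VV}.

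The values for $\eta(1295)$ and $\eta(1475)$ should be regarded as estimates. Their
ground-state residues arise from cancellations between the two parts of $h$. The related
$\rho\gamma$ widths in~\cite{VV} change by large factors with the choice of $Z$, and our
residues do not reproduce the ratio of these widths found there. The sign of $r_1$ is not
sensitive to these cancellations, because $\xi$ is far below $\xi_c$.

\begin{table}[h]
\caption{The $e^+e^-\to P\gamma$ cross-sections (in pb) for $N=2$, and the narrow-width lower
bound (\ref{etap}) for any $N$.}
\label{t4}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
$\sqrt s$, GeV & 1.10 & 1.20 & 1.26 & 1.36 & 1.46 & 1.56 & 1.66 & 1.76 & 1.86 & 1.96\\
\hline
$\eta'\gamma$        & 9.6 & 13.0 & 15.2 & 17.1 & 13.7 & 8.6 & 7.2 & 1.9 & 0.6 & 0.4\\
$\eta'\gamma$, bound & 6.1 & 6.5 & 6.5 & 6.2 & & & & & & \\
$\eta(1295)\gamma$   & & & & 0.02 & 0.30 & 0.73 & 0.66 & 0.01 & 0.07 & 0.10\\
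$\eta(1475)\gamma$   & & & & & & 0.02 & 0.27 & 0.48 & 0.37 & 0.31\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

The extended NJL model determines the signs of the $\rho'$, $\omega'$ and $\phi'$
contributions to all four processes. These signs, and the bounds (\ref{main1}) and
(\ref{main2}), hold for any number of radial vector states. The calculation therefore needs
no empirical phase, and the effect of the omitted radial states on the residues is bounded.

The resulting $\eta\gamma$ cross-section agrees with the SND data from 1.07 to 2~GeV. The
$\eta'\gamma$ cross-section with the conventional mixing coefficients is too large below
1.6~GeV, which calls for a new look at the pseudoscalar sector of the model.

These are statements about the model at leading order, not about QCD. Meson loops can make
the residues complex. The mesons $\rho(1700)$ and $\omega(1650)$, usually regarded as
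$D$-wave states, require vertices of a different structure and are not covered.

Two consequences can be tested at VEPP-2000 for all $N$ at once: the upper bounds
(\ref{peaks}) on the $\eta\gamma$ peaks, and the lower bound (\ref{etap}) on
$\eta'\gamma$ production, which lies at the present experimental sensitivity.

\section*{Appendix. Loop integrals and comparison with the earlier versions of the model}

Let $J_j=\int_0^\Lambda k^2x^{j-3/2}\dd k$, so that $\av{x^j}=J_j/J_0$. With
$E=\sqrt{\Lambda^2+m^2}$, $z=\Lambda/E$ and $L=\ln[(\Lambda+E)/m]$,
\begin{eqnarray}
&&J_2=\frac{\Lambda E(2\Lambda^2+m^2)-m^4L}{8},\qquad
J_1=\frac{\Lambda E-m^2L}{2},\qquad J_0=L-z,\nn\\
&&J_{-1}=\frac{z^3}{3m^2},\qquad
J_{-2}=\frac1{m^4}\Bigl(\frac{z^3}{3}-\frac{z^5}{5}\Bigr).
\end{eqnarray}
It follows that $K=z^3h(0)/(4\pi^2m)$. For $h=m/F_\pi$ and $\Lambda\to\infty$ this is the
anomaly value $1/(4\pi^2F_\pi)$. Condition (\ref{orth}) gives
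$d^{-1}=\av{x^2}/\av{x}-m^2$, that is, $d_u=1.78$ and $d_s=1.73$~GeV$^{-2}$. The overlap of
the two form factors, $\av{f_1}/\av{f_1^2}^{1/2}=\kappa/\sqrt{1+\kappa^2}$, equals 0.545 for
$u$ and 0.411 for $s$. These numbers agree with those of~\cite{AKV}.

Separating the contact and exchange diagrams in (\ref{F}), we have
\begin{equation}
\Phi(s)=\xi+\sum_kr_k\Bigl(\frac{m_k^2}{m_k^2-s}-1\Bigr).
\label{split}
\end{equation}
For $N=1$ we have $r_0=\xi$ and $W=0$, which is the vector dominance of the standard NJL
model~\cite{V86}. By (\ref{main2}), for $0<\xi<\xi_c$ the modulus of this amplitude is a
lower bound for every extended version between the first two poles.

For $N=2$ the functions $g\psi_0$ and $g\psi_1$ are the vertices $A_\rho$ and $-A_{\rho'}$
of~\cite{AKV}, and $C_0$, $C_1$ are the coefficients $C_{\gamma\rho}$, $C_{\gamma\rho'}$ of
that paper. In our basis $\psi_0=C_0p_0+C_1p_1$ and $\psi_1=C_1p_0-C_0p_1$, so
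\begin{equation}
r_1=C_1^2\xi-C_0C_1\nu .
\end{equation}
The mixing angles of~\cite{AKV} give $C_0=0.948$ and $C_1=0.319$. For $\eta$ this yields
$r_1=-0.087$, close to the value $-0.081$ obtained from the present masses. The $\rho'$ term
of~\cite{AKV} is thus already negative relative to the $\rho$ term.

The factor $e^{i\pi}$ printed there reverses the term $k=1$ of (\ref{split}) for $\rho'$ and
$\omega'$. It makes the residue positive and leaves the constant $2r_1$ in $\Phi$ at large
$s$. The last column of Table~\ref{t3} is obtained by making this one change in our
amplitude. We also note that the strange part of the contact term carries the same weight
$c_\phi=-\sqrt2/3$ as the $\phi$ exchange. In the arXiv text of~\cite{AKV} it appears with the
opposite sign.

\end{document}
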